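\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Fourier integral operators with a bounded mixed Hessian]{Fourier integral operators with a bounded mixed Hessian: the $L^2$ decay exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study oscillatory integral operators and Fourier integral operators of Schr\"odinger type, assuming only that the mixed Hessian of the phase is bounded and non-degenerate. Power decay on $L^2$ always holds, but H\"ormander's exponent $d/2$ fails in every dimension. Suppose that the mixed Hessian stays within distance $k<1$ of the identity. Then the best uniform exponent is exactly $1$ if $d\ge3$ and $k<1-2/d$. It falls short of $d/2$ by an amount comparable to $k$ if $d=1,2$. In all dimensions it is comparable to $(1-k)^{2/5}$ as $k\to1$. As a consequence we find the threshold decay that a symbol in a weighted Sj\"ostrand class needs for $L^2$ continuity.
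\end{abstract}

\maketitle

\section{Introduction}

Propagators of Schr\"odinger equations with Hamiltonians of quadratic growth are represented, for short times, by Fourier integral operators (FIOs)
\begin{equation}\label{fio}
T_\sigma f(x)=\int_{\R^d}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta .
\end{equation}
The real phase $\Phi$ is usually assumed to be \emph{tame}. This means that it is smooth, that all its derivatives of order at least two are bounded, and that its mixed Hessian $H_\Phi=(\partial_{x_j}\partial_{\eta_l}\Phi)_{j,l}$ has determinant bounded away from zero. In particular
\begin{equation}\label{nondeg}
\|H_\Phi\|\le C_0,\qquad |\det H_\Phi|\ge\delta_0>0\qquad\text{on }\R^{2d}.
\end{equation}
For tame phases the role of the symbol is well understood. Building on \cite{CN,CNR}, Cordero, Tabacco and Wahlberg \cite{CTW} obtained sharp continuity results for rough symbols in the modulation spaces $M^{p,q}$. Those works also show that decay of the symbol can make up for a missing hypothesis on the phase.

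Our purpose is to find out what remains when the phase is rough, so that only \eqref{nondeg} is kept. The $L^2$ norm of the kernel $e^{i\Phi}$ is unchanged if we add functions of $x$ alone or of $\eta$ alone to $\Phi$, or if we replace $(x,\eta)$ by $(tx,\eta/t)$. Condition \eqref{nondeg} is invariant under these operations, whereas the remaining bounds in the definition of tameness are not. Since arbitrary unimodular factors are now allowed, the modulation space to act on is $M^2=L^2$. The problem reduces to the decay of the operators
\begin{equation}\label{S}
S_\lambda g(x)=\int_Q e^{i\lambda\Phi(x,\eta)}g(\eta)\,d\eta,\qquad Q=[0,1]^d,
\end{equation}
on $L^2(Q)$ as $\lambda\to\infty$.

For smooth phases H\"ormander \cite{H} proved $\|S_\lambda\|\lesssim\lambda^{-d/2}$, and a global version is due to Asada and Fujiwara \cite{AF}. The smoothness requirements were lowered by Boulkhemair \cite{B} and by Concetti, Garello and Toft \cite{CGT}, who take the second derivatives of the phase in $M^{\infty,1}$. Ruzhansky and Sugimoto \cite{RS} use only the mixed Hessian, but need $2d+1$ of its derivatives in each variable. Phases that are rough in one variable, or singular at a point, are treated in \cite{DS,CNP}. The search for bounds that depend on a mixed derivative alone goes back to Carbery, Christ and Wright \cite{CCW}. Closest to our setting is the work of Dyatlov and Jin \cite{DJ}, who obtain a small power of decay for $C^2$ phases and fractal measures on the line.

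Our first result is that \eqref{nondeg} by itself gives power decay in every dimension.

\begin{theorem}\label{general}
There are $C,\gamma>0$, depending only on $d$, $C_0$ and $\delta_0$, such that $\|S_\lambda\|\le C\lambda^{-\gamma}$ for all $\lambda>0$ and all real $\Phi\in C^2(\R^{2d})$ satisfying \eqref{nondeg}.
\end{theorem}

The main question is the size of $\gamma$. It turns out that the bounds on $H_\Phi$ affect the exponent, and not only the constant. For $0<k<1$ put
\begin{align*}
N_d(k,\lambda)&=\sup\big\{\|S_\lambda\|:\ \Phi\in C^\infty(\R^{2d};\R),\ \|H_\Phi-\Id\|\le k\big\},\\
\gamma_d(k)&=\sup\big\{\gamma:\ N_d(k,\lambda)\lesssim\lambda^{-\gamma}\text{ for }\lambda\ge1\big\}.
\end{align*}

\begin{theorem}\label{main}
Let $d\ge1$ and $0<k<1$.
\begin{enumerate}[(i)]
\item We have $\gamma_d(k)\ge\min\{1,\,d(1-k)/2\}$.
\item If $d\ge3$, then $\gamma_d(k)\le1$. If moreover $k<1-2/d$, then
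\[
N_d(k,\lambda)\asymp\lambda^{-1},\qquad\lambda\ge1 .
\]
\item If $d=1$ or $d=2$, then
\[
\frac d2\,(1-k)\le\gamma_d(k)\le\frac d2\Big(1-\frac k{11}\Big).
\]
\item There are absolute constants $c,C>0$ such that
\[
c\,(1-k)^{2/5}\le\gamma_d(k)\le Cd\,(1-k)^{2/5}.
\]
\end{enumerate}
\end{theorem}

In one dimension, with $A=(1+k)/(1-k)$, this reads as follows. The hypothesis $1\le\partial_x\partial_\eta\Phi\le A$ implies $\|S_\lambda\|\lesssim\lambda^{-1/(1+A)}$. The best exponent is strictly less than $1/2$ for every $A>1$, and it is of exact order $A^{-2/5}$ as $A\to\infty$. Outside the range in (ii) we determine the order of $\gamma_d(k)$, or of its defect, but not its exact value.

Let us outline the proofs. The usual integration by parts in the kernel of $S_\lambda S_\lambda^*$ produces third derivatives of $\Phi$. We replace it by an identity of Rellich--Pohozaev type in which only $H_\Phi$ occurs, and this gives (i). It is a positive commutator argument, as in Mourre's theory \cite{M} and in the approach to averaging lemmas of \cite{AL,JLT}.

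Theorem \ref{general} follows from an induction on scales that adapts the method of Dolgopyat \cite{D}, in the form given to it in \cite{DJ}. The lower bound in (iv) requires in addition that gains from many scales be added up without loss. For this we borrow the idea behind Roth's theorem on irregularities of distribution \cite{R}: dyadic rectangles of equal area and different shapes give orthogonal contributions. These positive results are in Section \ref{positive}.

The matching counterexamples are in Section \ref{sharp}. In Section \ref{conseq} we return to \eqref{fio} and show that $d/2-\gamma_d(k)$ is the threshold for the decay of a symbol in a weighted Sj\"ostrand class.

\subsection*{Notation}
We use $\hat f(\eta)=\int f(x)e^{-2\pi ix\cdot\eta}dx$ and $\la x\ra=(1+|x|^2)^{1/2}$. The symbol $\|\cdot\|$ stands for the $L^2$ norm of a function and for the operator norm of a matrix or an operator. The norm of a kernel is the $L^2$ operator norm of its integral operator. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Cubes are closed and have sides parallel to the axes, and $\ell(I)$ is the side length of $I$. The rectangular difference of a function on $\R^{2d}$ is
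\[
\square\psi(x,x';\eta,\eta')=\psi(x',\eta')-\psi(x,\eta')-\psi(x',\eta)+\psi(x,\eta).
\]

\section{Preliminaries}

It is convenient to allow phases that are not differentiable.

\begin{definition}
The class $\cP_d(k)$ consists of the continuous real functions $\Phi=x\cdot\eta+\psi$ on $\R^{2d}$ such that
\begin{equation}\label{class}
|\square\psi(x,x';\eta,\eta')|\le k\,|x-x'|\,|\eta-\eta'|\qquad\text{for all }x,x',\eta,\eta'.
\end{equation}
\end{definition}

For $\Phi\in C^2$, condition \eqref{class} is equivalent to $\|H_\Phi-\Id\|\le k$.

\subsection{Modulation spaces}
We refer to \cite{G} for the general theory. Fix $\Psi\in\mathcal S(\R^{2d})$ with $\|\Psi\|=1$, and let
\[
V_\Psi\sigma(u,\zeta)=\int\sigma(z)\overline{\Psi(z-u)}e^{-2\pi i\zeta\cdot z}\,dz
\]
be the short-time Fourier transform. For $v(x,\eta)=v_{s_1,s_2}(x,\eta)=\la x\ra^{s_1}\la\eta\ra^{s_2}$, the weighted Sj\"ostrand class $M^{\infty,1}_{v\otimes1}(\R^{2d})$ is defined by the norm
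\[
\|\sigma\|_{M^{\infty,1}_{v\otimes1}}=\int\omega(\zeta)\,d\zeta,\qquad
\omega(\zeta)=\sup_u|V_\Psi\sigma(u,\zeta)|\,v(u).
\]
It contains $1/v$, because $|\partial^\alpha(1/v)|\lesssim1/v$ for every $\alpha$. Put $a_\zeta(z)=v(z)\int V_\Psi\sigma(u,\zeta)\Psi(z-u)\,du$. The inversion formula and the moderateness of $v$ give
\begin{equation}\label{inversion}
\sigma(z)=\frac1{v(z)}\int e^{2\pi i\zeta\cdot z}a_\zeta(z)\,d\zeta,\qquad
\|a_\zeta\|_{C^2}\lesssim\omega(\zeta).
\end{equation}

\subsection{Two classical results}
The first is needed only for a counterexample.

\begin{theorem}[H\"ormander \cite{H}]\label{horm}
If $\Phi\in C^\infty(\R^{2d})$ is real and $\det H_\Phi\neq0$ on $Q\times Q$, then $\|S_\lambda\|\le C_\Phi\lambda^{-d/2}$ for $\lambda\ge1$.
\end{theorem}

The second is Hadamard's global inverse function theorem (see \cite{Sch}): a $C^1$ map of $\R^d$ whose differential has a uniformly bounded inverse is a diffeomorphism. Hence, if $\Phi\in C^2(\R^{2d})$ and $\|H_\Phi^{-1}\|\le A$, then
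\begin{equation}\label{hadamard}
|\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x,\eta')|\ge A^{-1}|\eta-\eta'|,
\end{equation}
and the same holds with the roles of $x$ and $\eta$ exchanged.

\subsection{Rescaling}
Let $\phi$ be a real continuous function and let $I,J\subset\R^d$ be cubes. We denote by $\nu_\phi(I,J)$ the norm of the kernel $e^{i\phi}$ on $I\times J$, divided by $(|I||J|)^{1/2}$. Equivalently, it is the norm when $I$ and $J$ carry normalized Lebesgue measure. Thus $\nu_\phi\le1$. Moreover
\begin{equation}\label{rescale}
\|S_\lambda\|=\nu_\phi(\lambda Q,Q),\qquad\phi(x,\eta)=\lambda\Phi(x/\lambda,\eta),
\end{equation}
and $H_\phi$ takes the same values as $H_\Phi$.

\begin{lemma}\label{basic}
For all cubes $I,J$ and all $\lambda>0$,
\begin{equation}\label{sup}
\sup_{\Phi\in\cP_d(k)}\nu_{\lambda\Phi}(I,J)=N_d\big(k,\lambda\,\ell(I)\ell(J)\big).
\end{equation}
Furthermore $\gamma_1(k)\le\gamma_d(k)\le d\,\gamma_1(k)$.
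\end{lemma}

\begin{proof}
Mollification preserves \eqref{class} and converges locally uniformly. This gives \eqref{sup} for $I=J=Q$. The general case follows because $\Phi\mapsto(ab)^{-1}\Phi(x_0+ax,\eta_0+b\eta)$ is a bijection of $\cP_d(k)$ for $a,b>0$.

Freezing all variables except $x_1,\eta_1$ turns a phase in $\cP_d(k)$ into one in $\cP_1(k)$. Hence $N_d\le N_1$ by Minkowski's inequality. If $\Phi\in\cP_1(k)$, then $\sum_j\Phi(x_j,\eta_j)$ belongs to $\cP_d(k)$. Hence $N_d\ge N_1^d$.
\end{proof}

\section{Continuity results for rough phases}\label{positive}

We first prove an estimate with an explicit exponent. We then set up an induction on scales, and use it for general phases and for $k$ close to $1$.

\subsection{An explicit exponent}

\begin{theorem}\label{explicit}
Let $\kappa=d(1-k)/2$. Then, for $\lambda\ge1$,
\[
N_d(k,\lambda)\le C_d\Big(\lambda^{-\kappa}+\frac1\lambda\int_1^\lambda\tau^{-\kappa}\,d\tau\Big).
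\]
In particular $N_d(k,\lambda)\lesssim\lambda^{-\min(1,\kappa)}$ if $\kappa\ne1$.
\end{theorem}

\begin{proof}
Let $\Phi\in\cP_d(k)$ be smooth and write $H=H_\Phi$. Let $g\in C_c^\infty(\R^d)$ be supported in $Q$, with $\|g\|=1$. For $x\in\R^d$ and $\tau>0$ consider the Schwartz functions of $\eta$
\[
u=e^{i\lambda\Phi(x,\cdot)}g,\qquad w=(\tau^2-\Delta)^{-1}u .
\]
Derivatives and norms refer to $\eta$ unless otherwise indicated. Put
\[
F(x,\tau)=\tau^2\big(\tau^2\|w\|^2+\|\nabla w\|^2\big)
=\int\frac{\tau^2}{\tau^2+4\pi^2|\xi|^2}\,|\hat u(\xi)|^2\,d\xi .
\]
Then
\begin{equation}\label{F}
0<F\le1,\qquad\tau\partial_\tau F=2\tau^2\|\nabla w\|^2,\qquad|S_\lambda g(x)|^2\le C_dF(x,1).
\end{equation}
For the last inequality, pair $u$ with a fixed test function equal to $1$ on $Q$.

The operators $-i\partial_{\eta_l}(\tau^2-\Delta)^{-1}$ are bounded and self-adjoint. So
\[
\mathbf j(x,\tau)=-i\int\bar u\,\nabla w\,d\eta
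\]
is a real vector, and $|\mathbf j|\le\|\nabla w\|\le\tau^{-1}F^{1/2}$. Let $V=\nabla_x\Phi$, which grows at most linearly in $\eta$. Since $\nabla_xu=i\lambda Vu$, self-adjointness gives
\[
\dv_x\mathbf j=-2\lambda\operatorname{Re}\int\bar u\;V\cdot\nabla w\,d\eta .
\]
We substitute $u=\tau^2w-\Delta w$ and integrate by parts, using $\partial_{\eta_l}V_j=H_{jl}$. The result is
\begin{equation}\label{poho}
\frac1\lambda\dv_x\mathbf j=\int\Big[\tr H\,\big(\tau^2|w|^2+|\nabla w|^2\big)
-2\operatorname{Re}\sum_{j,l}H_{jl}\,\partial_jw\,\partial_l\bar w\Big]d\eta .
\end{equation}

Let $E=H-\Id$. For a real vector $a\neq0$, let $O_a$ be the reflection in the hyperplane $a^\perp$. Then
\[
|a|^2\tr E-2Ea\cdot a=|a|^2\tr(EO_a)\ge-dk|a|^2 .
\]
Apply this to the real and imaginary parts of $\nabla w$, and note that $\tr H\ge2\kappa$. The integrand in \eqref{poho} is then at least $2\kappa(\tau^2|w|^2+|\nabla w|^2)-2|\nabla w|^2$. By \eqref{F},
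\begin{equation}\label{diffineq}
\tau\partial_\tau F\ge2\kappa F-\lambda^{-1}\tau^2\dv_x\mathbf j .
\end{equation}

Let $\rho(x)=c_de^{-\la x\ra}$ have integral $1$, so that $|\nabla\rho|\le\rho$. Put $h(\tau)=(\int F\rho\,dx)^{1/2}$. Both $\mathbf j$ and $\dv_x\mathbf j$ are bounded in $x$, and therefore
\[
\Big|\int\rho\dv_x\mathbf j\,dx\Big|\le\int\rho\,|\mathbf j|\,dx\le\frac h\tau .
\]
Integrating \eqref{diffineq} against $\rho$ gives $\tau h'\ge\kappa h-\tau/(2\lambda)$, that is, $(\tau^{-\kappa}h)'\ge-\tau^{-\kappa}/(2\lambda)$. As $h(\lambda)\le1$, we obtain
\[
h(1)\le\lambda^{-\kappa}+\frac1{2\lambda}\int_1^\lambda\tau^{-\kappa}\,d\tau .
\]
Finally $\|S_\lambda g\|_{L^2(Q)}\le C_dh(1)$ by \eqref{F}.
\end{proof}

\subsection{From one scale to all scales}
The functions $F_J$ below are those of \cite{DJ}. We measure them in $L^2$ Sobolev norms instead of $C^1$ norms.

\begin{lemma}\label{iteration}
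Let $\phi\in C^2(\R^{2d})$ be real, with $\|H_\phi\|\le1$. Let $R>0$ and $0<\delta<1$, and suppose that $\nu_\phi(I,J)\le1-\delta$ whenever $\ell(I)\ell(J)=R$. Put $L=\max\{4,\lceil16dR/\delta\rceil\}$. Then, for all cubes $I_0,J_0$,
\[
\nu_\phi(I_0,J_0)\le C(d,R,\delta)\,\big(\ell(I_0)\ell(J_0)\big)^{-\delta/(2\log L)} .
\]
\end{lemma}

\begin{proof}
The case $\ell(I_0)\ell(J_0)\le R$ is trivial. If $J_0\subset J_1$ and $\ell(J_1)\le L\ell(J_0)$, then $\nu_\phi(I_0,J_0)\le L^{d/2}\nu_\phi(I_0,J_1)$. We may therefore assume that $\ell(I_0)\ell(J_0)=RL^n$ with $n\in\mathbb N$.

For $0\le m\le n$ let $\mathcal J_m$ be the partition of $J_0$ into cubes of side $\ell_m=L^{m-n}\ell(J_0)$. Let $g$ have mean square $1$ on $J_0$. Denote the centre of $J$ by $\eta_J$ and set
\[
F_J(x)=\frac1{|J|}\int_Je^{i(\phi(x,\eta)-\phi(x,\eta_J))}g(\eta)\,d\eta .
\]
Let $a_m$ and $b_m$ be the root mean squares of $|F_J(x)|$ and of $\ell_m^{-1}|\nabla F_J(x)|$, taken over $x\in I_0$ and $J\in\mathcal J_m$. We have to estimate $a_n$. Since $\nabla_x\phi$ is $1$-Lipschitz in $\eta$, we have $a_0\le1$ and $b_0\le\sqrt d$.

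Let $J\in\mathcal J_{m+1}$, and let $K$ run over its subcubes in $\mathcal J_m$. Then
\begin{equation}\label{recursion}
F_J(x)=L^{-d}\sum_Ke^{i(\phi(x,\eta_K)-\phi(x,\eta_J))}F_K(x).
\end{equation}
Differentiation gives
\begin{equation}\label{b}
b_{m+1}\le\sqrt d\,a_m+b_m/L .
\end{equation}

Now divide $I_0$ into cubes $I$ of side $R/\ell_{m+1}$, with centres $x_I$. On each $I$ we make two replacements in \eqref{recursion}.

First we replace $F_K$ by its mean $c_K$ over $I$. By Poincar\'e's inequality, and because $\ell(I)\ell_m=R/L$, the total root mean square error is at most $(R/L)b_m$.

Next we replace $\phi(x,\eta_K)$ by $\phi(x,\eta)-\phi(x_I,\eta)+\phi(x_I,\eta_K)$ and average over $\eta\in K$. The two phases differ by a rectangular difference of size at most $dR/L$, so the error is at most $(dR/L)a_m$.

What remains has modulus $|J|^{-1}|\int_Je^{i\phi(x,\eta)}\tilde g(\eta)\,d\eta|$, where $|\tilde g|=|c_K|$ on $K$. The hypothesis applies to it, and we get
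\begin{equation}\label{a}
a_{m+1}\le(1-\delta+dR/L)\,a_m+(R/L)\,b_m .
\end{equation}
Let $\theta=\delta/(4\sqrt d)$. Then $dR/L\le\delta/16$ and $R/L\le\theta/4$, so \eqref{b} and \eqref{a} yield
\[
a_{m+1}+\theta b_{m+1}\le(1-\delta/2)(a_m+\theta b_m).
\]
Hence $a_n\le2e^{-n\delta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
After dividing $\Phi$ by $C_0$ we have $\|H_\Phi\|\le1$ and $\|H_\Phi^{-1}\|\le A$, where $A=A(d,C_0,\delta_0)$. By \eqref{rescale} it is enough to verify the hypothesis of Lemma \ref{iteration} for all such phases, with $R=1/d$ and $\delta=\delta(d,A)$.

Rescale $I\times J$ to $Q\times Q$. The new phase $\phi$ satisfies $\|H_\phi\|\le1/d$ and $\|H_\phi^{-1}\|\le dA$. On $Q^4$ the function $\square\phi$ is bounded by $1$ and is $1$-Lipschitz in each of its four arguments.

Fix $\eta,\eta'\in Q$ with $|\eta-\eta'|=1$. By \eqref{hadamard}, the gradient of $\phi(\cdot,\eta')-\phi(\cdot,\eta)$ has length at least $1/(dA)$ everywhere. Follow its gradient line from the centre of $Q$ for arc length $1/2$. This gives a point of $Q^4$ where $\square\phi\ge1/(2dA)$. Consequently $1/(4dA)\le\square\phi\le1$ on a subset of $Q^4$ of measure at least $c(d,A)>0$. If $S$ is the operator with kernel $e^{i\phi}$ on $Q\times Q$, then
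\[
\|S\|^4\le\tr\big((S^*S)^2\big)=\int_{Q^4}\cos\square\phi\le1-c'(d,A).\qedhere
\]
\end{proof}

\subsection{The exponent $2/5$}
In this subsection $d=1$, $0<\beta\le1$, and all constants are absolute. We say that a Borel function $U$ on $[0,1]^2$ with $|U|=1$ has \emph{flux density} $b$ if, with $d\mu=b\,dx\,d\eta$,
\begin{equation}\label{flux}
U(x,\eta)\,U(x',\eta')\,\overline{U(x',\eta)}\,\overline{U(x,\eta')}=e^{i\mu([x,x']\times[\eta,\eta'])}
\end{equation}
for all $x\le x'$ and $\eta\le\eta'$. For example, if $\phi$ is smooth and $f,g$ are unimodular, then $e^{i\phi(x,\eta)}f(x)g(\eta)$ has flux density $\partial_x\partial_\eta\phi$.

Let $E^1_m$ and $E^2_m$ denote averaging over the dyadic intervals of length $2^{-m}$ in the first and in the second variable, respectively.

The next lemma rests on a dichotomy. A small flux cannot be hidden modulo $2\pi$, so $U$ oscillates at the unit scale. A large flux can be hidden, but only if $U$ winds around the circle on vertical and horizontal strips. The upper bound on $b$ prevents both families of strips from being thin.

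\begin{lemma}\label{onerect}
There are $c_0,c_1>0$ with the following property. If $U$ has flux density $\beta\le b\le\beta^{-4}$ and $\|U-1\|^2\le c_0\beta$, then
\[
\sum_{m\ge1}2^{-m/5}\Big(\|(E^1_m-E^1_0)U\|^2+\|(E^2_m-E^2_0)U\|^2\Big)\ge c_1\beta^2 .
\]
\end{lemma}

\begin{proof}
Let $\ep=10^{-4}$ and $c_0=\ep^2/100$. For $l\ge2$ put $I_l=[2^{-l},1-2^{-l}]$ and $M_l=\mu(I_l\times I_l)$.

\smallskip
\emph{Case 1: $M_2\le1$.} For unimodular numbers $z_1,\dots,z_4$, telescoping gives
\[
\Big|z_1z_2z_3z_4-1-\sum_j(z_j-1)\Big|\le\sum_{j<j'}|z_j-1||z_{j'}-1|\le\frac32\sum_j|z_j-1|^2 .
\]
Apply this to the four factors in \eqref{flux} and take imaginary parts. Then average over $x,\eta\in[\frac14,\frac12]$ and $x',\eta'\in[\frac12,\frac34]$. The flux lies between $\beta(x'-x)(\eta'-\eta)$ and $1$, so the average of its sine is at least $\beta/32$. With $h=1_{[1/2,3/4]}-1_{[1/4,1/2]}$ we obtain
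\[
16\operatorname{Im}\iint U\,(h\otimes h)\ge\frac\beta{32}-24c_0\beta\ge\frac\beta{64}.
\]
The orthogonal projection $E^1_2-E^1_0$ fixes $h\otimes h$. Hence $\|(E^1_2-E^1_0)U\|\gtrsim\beta$.

\smallskip
\emph{Case 2: $M_2>1$.} Let $l\ge2$ be the least index with $M_{l+1}\le16M_l$, and put $M=M_l$. Then $16^{l-2}\le M\le\beta^{-4}$, so
\begin{equation}\label{l}
2^l\le4M^{1/4}\le4/\beta .
\end{equation}
The set $I_{l+1}\setminus I_l$ has two components $L_-$ and $L_+$, each a dyadic interval of length $2^{-l-1}$. Choose $m$ with $48M/\ep\le2^{m-l-1}<96M/\ep$. Then $2^m\lesssim M^{5/4}$.

Call a dyadic interval $K\subset L_\pm$ of length $2^{-m}$ \emph{admissible} if
\[
\mu(I_l\times K)\le\ep,\qquad\iint_{[0,1]\times K}|U-1|^2\le24c_0|K| .
\]
At most $16M/\ep\le2^{m-l-1}/3$ intervals violate the first condition. Those violating the second have total length at most $\beta/24\le2^{-l-1}/3$, by \eqref{l}. So the admissible intervals cover at least a third of $L_-$ and a third of $L_+$.

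Put $V_K(x)=|K|^{-1}\int_KU(x,\eta)\,d\eta$. Fix admissible intervals $K_\pm\subset L_\pm$ and write $V_\pm=V_{K_\pm}$. Since $\|V_\pm-1\|^2\le24c_0$ and $|I_l|\ge1/2$, there is $x_0\in I_l$ with $|V_\pm(x_0)-1|\le\ep$ for both signs. Let $J$ be the interval between $K_-$ and $K_+$, so that $I_l\subset J\subset I_{l+1}$, and set
\[
p(x)=\int_{x_0}^x\int_Jb(s,\eta)\,d\eta\,ds,\qquad Z=V_+\overline{V_-}.
\]
Average \eqref{flux} over $\eta\in K_-$ and $\eta'\in K_+$. By admissibility, $|Z(x)-Z(x_0)e^{ip(x)}|\le2\ep$ for $x\in I_l$. Hence $|Z-e^{ip}|\le4\ep$ on $I_l$. In particular $1\ge|V_-|\ge|Z|\ge1-4\ep$ there, and
\[
|V_+-V_-|\ge\big|Z-|V_-|^2\big|\ge|e^{ip}-1|-12\ep .
\]
It follows that
\begin{equation}\label{B}
|V_+-V_-|\ge\ep\quad\text{on}\quad B=\{x\in I_l:\operatorname{dist}(p(x),2\pi\Z)\ge30\ep\}.
\end{equation}

Most of the flux lies over $B$. Indeed, $p$ is increasing and Lipschitz, and $p(I_l)$ has length at most $16M$. Therefore
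\[
\mu\big((I_l\setminus B)\times I_l\big)\le\int_{I_l\setminus B}p'\,dx\le60\ep\Big(\frac{16M}{2\pi}+2\Big)\le\frac M4 .
\]
Now repeat the construction with the two variables exchanged. Every admissible pair in the first variable gives a set $B'\subset I_l$ with $\mu(I_l\times(I_l\setminus B'))\le M/4$. For all choices of the two pairs,
\[
M/2\le\mu(B\times B')\le\beta^{-4}|B|\,|B'| .
\]
So either all the sets $B$ or all the sets $B'$ have measure at least $\beta^2(M/2)^{1/2}$. By symmetry we may assume the former.

By \eqref{B}, $\|V_{K_+}-V_{K_-}\|^2\gtrsim\beta^2M^{1/2}$ for every admissible pair. By the triangle inequality there is a component $L_\pm$ in which every admissible $K$ satisfies $\|V_K-V_{[0,1]}\|^2\gtrsim\beta^2M^{1/2}$. Multiply by $|K|$, sum over these $K$ and use \eqref{l}. This gives
\[
\|(E^2_m-E^2_0)U\|^2\gtrsim2^{-l}\beta^2M^{1/2}\gtrsim\beta^2M^{1/4}\gtrsim2^{m/5}\beta^2.\qedhere
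\]
\end{proof}

We now add the contributions of rectangles of all shapes.

\begin{proposition}\label{roth}
Let $n\in\mathbb N$. If $U$ has flux density $2^n\beta\le b\le2^n\beta^{-4}$, then
\[
\|U-1\|^2\gtrsim\min\{\beta,\,n\beta^2\}.
\]
\end{proposition}

\begin{proof}
We may assume $\|U-1\|^2\le c_0\beta/2$. Fix $0\le j\le n$ and divide the square into dyadic rectangles of size $2^{-j}\times2^{j-n}$. On at least half of them the mean of $|U-1|^2$ is at most $c_0\beta$. After rescaling such a rectangle to the unit square, Lemma \ref{onerect} applies. Summing over these rectangles gives
\[
\frac{c_1\beta^2}2\le\sum_{m\ge1}2^{-m/5}\Big(\|(E^1_{j+m}-E^1_j)U\|^2+\|(E^2_{n-j+m}-E^2_{n-j})U\|^2\Big).
\]
Martingale differences are orthogonal and annihilate constants. Hence $\sum_{j\ge0}\|(E^i_{j+m}-E^i_j)U\|^2\le m\|U-1\|^2$ for $i=1,2$. It remains to sum over $j$ and to note that $\sum m2^{-m/5}<\infty$.
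\end{proof}

\begin{theorem}\label{lower}
We have $\gamma_1(k)\gtrsim(1-k)^{2/5}$ for $0<k<1$.
\end{theorem}

\begin{proof}
Let $\beta^5=(1-k)/(1+k)$. After dividing the phase by $1+k$ and using \eqref{rescale}, we have to estimate $\nu_\phi$ for smooth $\phi$ with $\beta^5\le\partial_x\partial_\eta\phi\le1$.

Put $n=\lceil1/\beta\rceil$ and $R=2^n\beta^{-4}$. Suppose $|I||J|=R$, write $\nu=\nu_\phi(I,J)$, and rescale $I\times J$ to the unit square. The mixed derivative of the new phase $\tilde\phi$ lies between $2^n\beta$ and $2^n\beta^{-4}$. By compactness of the operator there are Borel functions $f,g$ of norm $1$ with $\iint e^{i\tilde\phi}f\otimes g=\nu$. Thus $\|e^{i\tilde\phi}f\otimes g-1\|^2=2(1-\nu)$.

Let $U=e^{i\tilde\phi}\sgn f\otimes\sgn g$, with $\sgn0=1$. At every point, $U$ is a nearest point of the unit circle to $e^{i\tilde\phi}f\otimes g$. Hence $\|U-1\|^2\le8(1-\nu)$, and Proposition \ref{roth} gives $1-\nu\gtrsim\beta$.

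Lemma \ref{iteration} now applies with $\delta=c\beta$. Since $\log L\lesssim1/\beta$, the resulting exponent is at least $c'\beta^2$.
\end{proof}

\section{Sharpness of the results}\label{sharp}

Parts (ii), (iii) and (iv) of Theorem \ref{main} need three different constructions. In the first, a small perturbation resonates with the phase and produces a constant term in the kernel.

\begin{proposition}\label{resonance}
Let $d\ge3$ and $0<k<1$. Then $N_d(k,\lambda)\gtrsim\lambda^{-1}$ for $\lambda\ge1$. Moreover, there is a single $\Phi\in\cP_d(k)$, with $\Phi-x\cdot\eta\in C^2_c(\R^{2d})$, such that $\limsup_{\lambda\to\infty}\lambda^\gamma\|S_\lambda\|=\infty$ for every $\gamma>1$.
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(\R^{2d})$ with $0\le\chi\le1$ and $\chi=1$ on $Q\times Q$. Let $\Phi_0\in\cP_d(k)$ be smooth, with $\|\Phi_0-x\cdot\eta\|_{C^2}\le1$. For $\lambda\ge1$ and $0<\ep<1$ put
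\[
\Phi=\Phi_0-\ep\lambda^{-2}\chi\sin(\lambda\Phi_0).
\]
Then $\|\Phi-\Phi_0\|_{C^2}\le C_d\,\ep$, and on $Q\times Q$
\[
e^{i\lambda\Phi}=\frac\ep{2\lambda}+e^{i\lambda\Phi_0}-\frac\ep{2\lambda}e^{2i\lambda\Phi_0}+O(\lambda^{-2}).
\]
By Theorem \ref{horm}, all terms except the first have norm $O(\lambda^{-3/2})$. Thus $\|S_\lambda\|\ge\ep/(3\lambda)$ when $\lambda$ is large, depending on $\Phi_0$ and $\ep$. Taking $\Phi_0=x\cdot\eta$ and $\ep$ small proves the first claim for large $\lambda$. For bounded $\lambda$ the linear phase suffices.

For the second claim, iterate the construction, starting from $x\cdot\eta$. At step $n$ use $\ep_n=c2^{-n}$ and a sufficiently large $\lambda_n\ge\max\{4\lambda_{n-1},e^{2^n}\}$. If $c$ is small, the phases stay in $\cP_d(k)$, stay within $C^2$ distance $1$ of $x\cdot\eta$, and converge in $C^2$. The later steps change the kernel at $\lambda=\lambda_n$ by at most $\lambda_n\sum_{m>n}\ep_m\lambda_m^{-2}\le\ep_n/(16\lambda_n)$. The limit therefore satisfies $\|S_{\lambda_n}\|\ge c/(4\lambda_n\log\lambda_n)$.
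\end{proof}

The second construction gains a fixed factor at each triadic scale.

\begin{proposition}\label{riesz}
We have $\gamma_1(k)\le\frac12(1-k/11)$ for $0<k<1$.
\end{proposition}

\begin{proof}
Let $r=3/(3+k)$, and let $\theta(t)$ be the continuous branch of $2\arg(\cos\frac t2+ir\sin\frac t2)$ with $\theta(0)=0$. Then $r\le\theta'\le1/r$, so $|\theta'-1|\le k/3$. Since $1-r^2\ge2k/5$,
\begin{equation}\label{theta}
1+\cos\theta(t)=\frac{1+\cos t}{1-(1-r^2)\sin^2(t/2)}\ge(1+\cos t)\,e^{k(1-\cos t)/5}.
\end{equation}

Let $X\subset[0,3^n]$ be the union of the intervals $[m,m+\frac12]$, where $m=\sum_{j=0}^{n-1}a_j3^j$ with $a_j\in\{0,1\}$. For $x$ in such an interval put
\[
\psi(x,\eta)=\sum_{j=0}^{n-1}a_j\big(\theta(3^j\eta)-3^j\eta\big).
\]
If $l$ is the highest place at which the digits of $x,x'\in X$ differ, then $|x-x'|\ge3^l/2$. Hence
\[
|\square\psi(x,x';\eta,\eta')|\le\frac k3\sum_{j\le l}3^j|\eta-\eta'|\le k|x-x'||\eta-\eta'| .
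\]
Extend $\psi$ to be affine in $x$ on the gaps of $X$ and constant in $x$ on the two remaining half-lines. This preserves the inequality, so $\Phi=x\eta+\psi\in\cP_1(k)$.

For $0\le\eta\le2\pi$ we have
\begin{align*}
\Big|\int_Xe^{i\Phi(x,\eta)}dx\Big|^2
&=\Big|\int_0^{1/2}e^{is\eta}ds\Big|^2\prod_{j<n}\big|1+e^{i\theta(3^j\eta)}\big|^2\\
&\ge\frac{2^n}{\pi^2}\prod_{j<n}\big(1+\cos\theta(3^j\eta)\big).
\end{align*}
The Riesz product $\frac1{2\pi}\prod_{j<n}(1+\cos3^j\eta)\,d\eta$ is a probability measure on $[0,2\pi]$, and each $\cos3^j\eta$, $j<n$, has mean $1/2$ for it. By \eqref{theta} and Jensen's inequality,
\[
\frac1{2\pi}\int_0^{2\pi}\prod_{j<n}\big(1+\cos\theta(3^j\eta)\big)\,d\eta\ge e^{kn/10}.
\]
Since $|X|=2^{n-1}$, the kernel $e^{i\Phi}$ on $[0,3^n]\times[0,2\pi]$ has norm at least $ce^{kn/20}$. By \eqref{sup}, $N_1(k,2\pi3^n)\gtrsim3^{-n/2}e^{kn/20}$. The claim follows because $10\log3<11$.
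\end{proof}

The third construction uses the large values of the mixed derivative to cancel the phase modulo $2\pi$ on a Cantor set of dimension close to $1$.

\begin{proposition}\label{cantor}
We have $\gamma_1(k)\lesssim(1-k)^{2/5}$ for $0<k<1$.
\end{proposition}

\begin{proof}
Let $A=(1+k)/(1-k)$ and define $\beta$ by $A=1+\pi\beta^{-5}$. Since $\gamma_1\le1/2$, we may assume that $k$ is so close to $1$ that $\beta\le1/2$. Put $q=(1-\beta^2)/2$ and $\lambda=\beta q^{-n}$. Let $X\subset[0,1]$ be the set of points
\[
x=(1-q)\sum_{j=1}^na_j(x)q^{j-1}+q^nt,\qquad a_j(x)\in\{0,1\},\quad t\in[0,1].
\]
It has measure $(1-\beta^2)^n$. A gap of generation $j$ has length $\beta^2q^{j-1}$, and its two endpoints have the same digits $a_1,\dots,a_{j-1}$. On $X\times X$ define
\[
P(x,\eta)=\lambda(1-q)^2\sum_{j+l\le n+1}a_j(x)a_l(\eta)\,q^{j+l-2}.
\]

For gaps $G,G'$ of generations $j,l$, let $P_{G,G'}$ be the rectangular difference of $P$ at the corners of $G\times G'$. It vanishes if $j+l>n+1$. Spread uniformly over $G\times G'$ the mass in $[0,2\pi)$ that is congruent to $-P_{G,G'}$ modulo $2\pi$. Doing this for all pairs of gaps defines a positive measure $\mu$, whose density is at most
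\[
\frac{2\pi}{\beta^4q^{n-1}}\le\pi\beta^{-5}\lambda=(A-1)\lambda .
\]
Put $\phi(x,\eta)=\lambda x\eta+\mu((-\infty,x]\times(-\infty,\eta])$. Its mixed derivative lies between $\lambda$ and $A\lambda$, so $(1-k)\phi/\lambda\in\cP_1(k)$.

The function $P$ is constant on the components of $X\times X$, and it vanishes if $x=0$ or $\eta=0$. So $P(x,\eta)$ is the sum of the $P_{G,G'}$ over the gaps $G$ to the left of $x$ and $G'$ to the left of $\eta$. It follows that on $X\times X$, modulo $2\pi$,
\[
\phi(x,\eta)\equiv\lambda x\eta-P(x,\eta)=\sum_{j=1}^na_j(x)c_j(\eta)+\beta t\eta,
\]
where
\[
c_j(\eta)=\lambda(1-q)q^{j-1}\Big(\eta-(1-q)\sum_{l\le n+1-j}a_l(\eta)q^{l-1}\Big).
\]
The last bracket lies in $[0,q^{n+1-j}]$, so $0\le c_j\le\beta$.

For normalized Lebesgue measure on $X$, the variables $a_1,\dots,a_n,t$ are independent and uniformly distributed. Hence, for $\eta\in X$,
\[
\Big|\frac1{|X|}\int_Xe^{i\phi(x,\eta)}dx\Big|
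=\Big|\int_0^1e^{i\beta t\eta}dt\Big|\prod_{j=1}^n\cos\frac{c_j(\eta)}2\ge(1-\beta^2)^{n+1}.
\]
Testing the transposed operator on $1_X$ gives
\[
N_1\big(k,\lambda/(1-k)\big)\ge(1-\beta^2)^{2n+1}.
\]
Since $\lambda\ge\beta2^n$, we conclude that $\gamma_1(k)\le-2\log_2(1-\beta^2)\le4\beta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Theorem \ref{explicit}. Part (ii) follows from that theorem and Proposition \ref{resonance}. By Lemma \ref{basic} we have $\gamma_1\le\gamma_d\le d\gamma_1$. So (iii) follows from (i) and Proposition \ref{riesz}, and (iv) follows from Theorem \ref{lower} and Proposition \ref{cantor}.
\end{proof}

\section{Consequences for Fourier integral operators}\label{conseq}

We return to the operators \eqref{fio}. Put
\[
s_d(k)=d/2-\gamma_d(k).
\]
By Theorem \ref{main}, this number is positive for all $d\ge1$ and $0<k<1$.

\begin{theorem}\label{symbols}
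Let $0<k'<k<1$, let $s_1,s_2\in\R$, and put $v=v_{s_1,s_2}$.
\begin{enumerate}[(i)]
\item If $\min(s_1,s_2)>s_d(k)$, then
\[
\|T_\sigma f\|_{L^2}\lesssim\|\sigma\|_{M^{\infty,1}_{v\otimes1}}\|f\|_{L^2},\qquad f\in\mathcal S(\R^d),
\]
uniformly for $\Phi\in\cP_d(k')$.
\item If $\min(s_1,s_2)<s_d(k)$, then there are $\Phi\in\cP_d(k)$ and $\sigma\in M^{\infty,1}_{v\otimes1}$ for which $T_\sigma$ is unbounded on $L^2(\R^d)$.
\end{enumerate}
In particular, if $d\ge3$ and $k<1-2/d$, the threshold for the class $\cP_d(k)$ is exactly $d/2-1$.
\end{theorem}

\begin{proof}
By Plancherel's theorem, the norm of $T_\sigma$ is that of the kernel $e^{2\pi i\Phi}\sigma$.

(i) \emph{Sufficient conditions.} Choose $\gamma<\gamma_d(k)$ with $\min(s_1,s_2)>d/2-\gamma$, and let $\Phi\in\cP_d(k)$. By \eqref{sup}, the kernel $e^{2\pi i\Phi}/v$, restricted to $2^j\le\la x\ra<2^{j+1}$ and $2^l\le\la\eta\ra<2^{l+1}$, has norm at most
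\[
C\,2^{-js_1-ls_2}\,2^{(j+l)(d/2-\gamma)}.
\]
This is summable over $j,l\ge0$. So the kernels $e^{2\pi i\Phi}/v$, $\Phi\in\cP_d(k)$, have uniformly bounded norms.

Next let $\Phi\in\cP_d(k')$, and let $a$ be real with $\|a\|_{C^2}\le1$. Put $\vartheta=\arcsin(\ep a)$. If $\ep=\ep(d,k-k')$ is small, then $\Phi\pm\vartheta/(2\pi)\in\cP_d(k)$. Also $a=(e^{i\vartheta}-e^{-i\vartheta})/(2i\ep)$. By linearity, $e^{2\pi i\Phi}a/v$ has norm at most $C\|a\|_{C^2}$ for every complex $a$.

Finally apply \eqref{inversion}. The factor $e^{2\pi i\zeta\cdot z}$ is a product of unimodular functions of $x$ and of $\eta$, so it does not change the norm. Integration in $\zeta$ gives the claim.

(ii) \emph{Necessary conditions.} Take $\sigma=1/v$. The class $\cP_d(k)$ is symmetric in $x$ and $\eta$, so we may assume $s_1<s_d(k)$. Then $\lambda^{d/2-s_1}N_d(k,2\pi\lambda)$ is unbounded as $\lambda\to\infty$. Choose $\lambda_n\ge1$ with $\lambda_{n+1}\ge2\lambda_n$ and
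\[
\lambda_n^{d/2-s_1}N_d(k,2\pi\lambda_n)\ge n^{1+s_2},\qquad n\ge1 .
\]
Let $I_n=[\lambda_n,2\lambda_n]^d$ and $J_n=[n,n+1]^d$. By \eqref{sup} there is $\Phi_n=x\cdot\eta+\psi_n\in\cP_d(k)$ with $\nu_{2\pi\Phi_n}(I_n,J_n)\ge\frac12N_d(k,2\pi\lambda_n)$. After subtracting a function of $\eta$, we may assume that $\psi_n$ vanishes for $x=(\lambda_n,\dots,\lambda_n)$.

Let $\pi_n$ and $\pi_n'$ be the nearest point projections onto $I_n$ and $J_n$, and put
\[
\Phi(x,\eta)=x\cdot\eta+\sum_n\psi_n(\pi_nx,\pi_n'\eta).
\]
The sum is locally finite. The intervals $[\lambda_n,2\lambda_n]$ do not overlap, so $\sum_n|\pi_nx-\pi_nx'|^2\le|x-x'|^2$. The same holds for the $\pi_n'$. By the Cauchy--Schwarz inequality, $\Phi\in\cP_d(k)$.

On $I_n\times J_n$ the difference $\Phi-\Phi_n$ is constant. There the kernel $e^{2\pi i\Phi}/v$ has norm at least $c\lambda_n^{d/2-s_1}n^{-s_2}N_d(k,2\pi\lambda_n)\ge cn$. This proves (ii).

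The last assertion follows because $s_d(k)=d/2-1$ on the whole open interval $0<k<1-2/d$.
\end{proof}

Between tame phases and \eqref{nondeg} lies the case in which all second derivatives are bounded. Here the dependence of the exponent on $H_\Phi$ disappears. The proof is a variant of the Gabor matrix method of \cite{CNR}.

\begin{proposition}\label{C2}
Let $\Phi\in C^2(\R^{2d})$ be real, satisfy \eqref{nondeg}, and have bounded second derivatives. Then, for $\lambda\ge2$, the norm $\|S_\lambda\|$ is $O(\lambda^{-1/2})$ if $d=1$, $O(\lambda^{-1}\log\lambda)$ if $d=2$, and $O(\lambda^{-1})$ if $d\ge3$.
\end{proposition}

\begin{proof}
Let $R=\sqrt\lambda$ and $2\pi\phi(z)=\lambda\Phi(z/R)$. The kernel $e^{2\pi i\phi}$ on $RQ\times RQ$ has norm $R^d\|S_\lambda\|$. Choose a real $\chi\in C_c^\infty((-1,1)^d)$ whose integer translates $\chi_m$ satisfy $\sum\chi_m^2=1$. For $z=(m,n)\in\Z^{2d}$, expand $e^{2\pi i\phi}\chi_m\otimes\chi_n$ in a Fourier series on $z+(-1,1)^{2d}$. Call the coefficients $c_{z,\zeta}$, where $\zeta=(\xi,\xi')\in\frac12\Z^{2d}$. The bound on the second derivatives and Parseval's formula give
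\[
\sum_\zeta\la\zeta-\nabla\phi(z)\ra^4|c_{z,\zeta}|^2\lesssim1 .
\]

Let $f,g$ be supported in $RQ$. Put $f_{m,\xi}=\int f\chi_me^{2\pi i\xi\cdot x}dx$, so that $\sum|f_{m,\xi}|^2=2^d\|f\|^2$, and define $g_{n,\xi'}$ likewise. Then
\[
\iint e^{2\pi i\phi}f\otimes g=\sum_{|z|\lesssim R}\ \sum_\zeta c_{z,\zeta}\,f_{m,\xi}\,g_{n,\xi'} .
\]
For dyadic $D\ge1$, the terms with $D\le\la\zeta-\nabla\phi(z)\ra<2D$ contribute at most
\[
CD^{-2}\sum_{|z|\lesssim R}\Big(\sum_{|\xi-\nabla_x\phi(z)|\le2D}|f_{m,\xi}|^2\Big)^{\frac12}
\Big(\sum_{|\xi'-\nabla_\eta\phi(z)|\le2D}|g_{n,\xi'}|^2\Big)^{\frac12}.
\]
By \eqref{hadamard}, each pair $(m,\xi)$ occurs for $O(\min(D,R)^d)$ values of $n$, and similarly for $(n,\xi')$. The Cauchy--Schwarz inequality gives
\[
R^d\|S_\lambda\|\lesssim\sum_DD^{-2}\min(D,R)^d ,
\]
which is the claim.
\end{proof}

We end by comparing the three sets of hypotheses. The table lists the supremum of the admissible decay exponents, and $\Theta(t)$ denotes a positive quantity comparable to $t$. The first row is classical. The second follows from Propositions \ref{C2} and \ref{resonance}, together with the linear phase for $d\le2$. The last two are Theorem \ref{main}.

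\medskip
\begin{center}
\begin{tabular}{l|ccc}
Phases & $d=1$ & $d=2$ & $d\ge3$\\ \hline
tame & $1/2$ & $1$ & $d/2$\\
\eqref{nondeg}, bounded second derivatives & $1/2$ & $1$ & $1$\\
$\cP_d(k)$, $k$ small & $1/2-\Theta(k)$ & $1-\Theta(k)$ & $1$\\
$\cP_d(k)$, $k\to1$ & \multicolumn{3}{c}{$\Theta\big((1-k)^{2/5}\big)$}
\end{tabular}
\end{center}
\medskip

In particular, the hypotheses on higher derivatives in \cite{AF} and in \cite[Theorem 2.1]{RS} cannot be reduced to \eqref{nondeg} in any dimension. This remains so if the mixed Hessian is arbitrarily close to the identity, and if the symbol is allowed a sufficiently small power of decay.

\end{document}
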